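\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Var}{\mathcal{V}\mathsf{ar}}
\newcommand{\PosF}{\mathcal{P}\mathsf{os}_{\mathcal{F}}}
\newcommand{\PCPS}{\mathsf{PCPS}}
\newcommand{\m}[1]{\mathsf{#1}}
\newcommand{\pto}{\rightrightarrows}
\newcommand{\pfrom}{\leftleftarrows}
\newcommand{\rto}{\xrightarrow{\epsilon}}
\newcommand{\lt}[1]{{\lhd_{#1}}}
\newcommand{\rt}[1]{{\rhd_{#1}}}

\title{A Short Proof of the Compositional Confluence Criteria}
\author{Claude}
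\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and self-contained proof of Shintani and Hirokawa's theorem on
decreasing diagrams with commuting subsystems, together with their
compositional criteria of rule labeling, orthogonality, and critical pair
systems. The decreasing diagram theorem is not assumed, and no measure on
conversions is used. The abstract theorem follows from one inclusion of
relations, proved by a single induction on labels. The three criteria then
follow from one lemma on parallel peaks.
\end{abstract}

\maketitle

\section{Introduction}

A rewrite system is confluent if any two computations from the same object can
be continued to a common object. Many sufficient conditions for confluence of
left-linear term rewrite systems rest on van Oostrom's decreasing
diagrams~\cite{vO94,vO08}. Shintani and Hirokawa~\cite{SH24} made such
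conditions \emph{compositional}: the confluence of a subsystem may be assumed,
and established later by any other method. Their main result consists of an
abstract commutation theorem and three criteria derived from it, which extend
orthogonality~\cite{R73}, rule labeling~\cite{ZFM15}, and critical pair
systems~\cite{HM11}. These are Theorems~4.2, 5.4, 6.5, and~7.6 of~\cite{SH24}.

The original proof has three layers. At the bottom is the conversion version
of the decreasing diagram theorem~\cite{vO08}, which is used as a black box.
The abstract theorem is reduced to it by constructing a second pair of rewrite
systems. Finally, each criterion is obtained by a structural induction with
five cases, supported by a long analysis of overlaps and, for rule labeling,
by a lemma from~\cite{ZFM15}.

In this paper we prove all four theorems, with unchanged hypotheses, from two
lemmas. The first replaces both abstract layers. It says that
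\[
F\,E_\gamma\,G \subseteq F\,G,
\]
where $E_\gamma$ is convertibility by steps with labels below $\gamma$, and
$F$ and $G$ are any relations that turn an adjacent step into steps with
smaller labels. Decreasingness says that the steps of a given label supply
such relations for the labels below it, so the inclusion can be fed into its
own induction. Taking the two many-step relations for $F$ and $G$ gives
commutation. The second lemma cuts a peak of parallel steps into pieces that
are either trivial to close or come from parallel critical peaks. Its proof is
short because one idempotent unifier serves two substitutions at once.

Induction on well-ordered labels is an idea of de Bruijn~\cite{dB78}, and
Endrullis and Klop~\cite{EK13} used it for a short proof of decreasing
diagrams. Theirs is the closest earlier work to our first lemma. The second
lemma restates known results~\cite{G96,ZFM15,SH24}, and our contribution there
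is the shorter proof.

After fixing notation in Section~\ref{sec:prelim}, we prove the abstract
theorem in Section~\ref{sec:dd} and the lemma on parallel peaks in
Section~\ref{sec:peaks}. Rule labeling and orthogonality are derived in
Section~\ref{sec:rl}, and critical pair systems in Section~\ref{sec:cps}.
Section~\ref{sec:conclusion} discusses related work.

\section{Preliminaries}
\label{sec:prelim}

Our terminology is that of~\cite{BN98}. Composition of relations is written by
a dot or by juxtaposition, from left to right. Relations $\to_1$ and $\to_2$
\emph{commute} if
${\leftarrow_1^* \cdot \to_2^*} \subseteq {\to_2^* \cdot \leftarrow_1^*}$, and
a relation is \emph{confluent} if it commutes with itself. Both notions depend
only on reflexive transitive closures. For any relations $X$ and $Y$ we have
\begin{equation}
\label{eq:sort}
XY \subseteq YX
\quad\Longrightarrow\quad
X^*Y^* \subseteq Y^*X^*
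\quad\Longrightarrow\quad
(X \cup Y)^* = Y^*X^*.
\end{equation}
The first implication holds by swapping adjacent factors, and the second
because $Y^*X^*$ is then transitive.

A \emph{term rewrite system} (TRS) is a set of rules $\ell \to r$ in which
$\ell$ is not a variable and $\Var(r) \subseteq \Var(\ell)$. It is
\emph{left-linear} if no left-hand side repeats a variable. We write
$\rto_\cR$ for a root step and $\PosF(\ell)$ for the set of non-variable
positions of $\ell$. For TRSs $\cP$ and $\cR$ we say that $\cP/\cR$ is
\emph{terminating} if the relation
${\to_{\cP/\cR}} = {\to_\cR^* \cdot \to_\cP \cdot \to_\cR^*}$ is.

Let $P$ be a set of pairwise parallel positions of $s$. The term
$s[t_p]_{p \in P}$ is $s$ with $t_p$ put at each $p \in P$, and $\Var(s,P)$ is
$\bigcup_{p \in P} \Var(s|_p)$. If $s|_p \rto_\cR t_p$ for all $p \in P$, then
$s \pto^P_\cR s[t_p]_{p \in P}$ is a \emph{parallel step}. We drop $P$ when it
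is irrelevant, and write $\pfrom$ for the inverse. Parallel steps are closed
under substitutions, and
${\to_\cR} \subseteq {\pto_\cR} \subseteq {\to_\cR^*}$. For substitutions,
$\sigma \pto_\cR \tau$ means that $x\sigma \pto_\cR x\tau$ for every variable
$x$. In that case $t\sigma \pto_\cR t\tau$ for every term $t$.

Call a relation $W$ on terms \emph{compatible} if
$s[t_p]_{p \in P} \mathrel{W} s[u_p]_{p \in P}$ whenever
$t_p \mathrel{W} u_p$ for all $p \in P$. The case $P = \varnothing$ says that
$W$ is reflexive. The relations $\pto_\cR$ and $\pfrom_\cR$ are compatible. A
composition of compatible relations is compatible. So is the reflexive
transitive closure of a union of compatible relations, as one sees by treating
the positions one after another.

\begin{defi}[\cite{T81,G96}]
Let $\ell \to r$ be a variant of a rule of $\cR_2$, let
$P \subseteq \PosF(\ell)$ be a non-empty set of parallel positions, and for
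$p \in P$ let $\ell_p \to r_p$ be a variant of a rule of $\cR_1$. Assume that
these rules are pairwise variable-disjoint, and that
$\ell_\epsilon \to r_\epsilon$ is not a variant of $\ell \to r$ if
$P = \{\epsilon\}$. If $\theta$ is a most general unifier of
$\{\ell_p \approx \ell|_p\}_{p \in P}$, then
\[
(\ell[r_p]_{p \in P})\theta \;\pfrom^P_{\cR_1}\; \ell\theta
\;\rto_{\cR_2}\; r\theta
\]
is a \emph{parallel critical peak} between $\cR_1$ and $\cR_2$. Its two ends
form a \emph{parallel critical pair}. If $\cR_1 = \cR_2 = \cR$, we speak of
the parallel critical peaks and pairs of $\cR$.
\end{defi}

We use the textbook fact that a finite unifiable set of equations has an
idempotent most general unifier $\theta$~\cite[Chapter~4]{BN98}. It satisfies
$\theta\sigma = \sigma$ for \emph{every} unifier $\sigma$, since
$\sigma = \theta\rho$ gives $\theta\sigma = \theta\theta\rho = \sigma$.

\section{Decreasing Diagrams}
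\label{sec:dd}

Let $\cA = (A, \{\to_{1,\alpha}\}_{\alpha \in I})$ and
$\cB = (A, \{\to_{2,\alpha}\}_{\alpha \in I})$ be abstract rewrite systems
(ARSs) whose set $I$ of \emph{labels} carries a well-founded order. The unions
of the two families are denoted by $\to_\cA$ and $\to_\cB$, and the ARSs
commute if these relations do. We write $\lt\alpha$ for the reflexive closure
of $\leftarrow_{1,\alpha}$ and $\rt\alpha$ for the reflexive closure of
$\to_{2,\alpha}$, and put
\[
E_\alpha = \Bigl(\,\bigcup_{\delta < \alpha}
  (\lt\delta \cup \rt\delta)\Bigr)^{*},
\qquad
E_{\alpha,\beta} = (E_\alpha \cup E_\beta)^*,
\qquad
D_{\alpha,\beta} =
E_\alpha\,\rt\beta\,E_{\alpha,\beta}\,\lt\alpha\,E_\beta.
\]
A peak $b \leftarrow_{1,\alpha} a \to_{2,\beta} c$ is
\emph{decreasing}~\cite{vO08} if $b \mathrel{D_{\alpha,\beta}} c$. All five
factors of $D_{\alpha,\beta}$ are reflexive. Hence, if all peaks with labels
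$\alpha$ and $\beta$ are decreasing, then
$\lt\alpha\,\rt\beta \subseteq D_{\alpha,\beta}$.

\begin{thm}[{\cite[Theorem~4.2]{SH24}}]
\label{thm:main}
Assume that $I$ has a least element $\bot$, that $\to_{1,\bot}$ commutes with
$\to_{2,\bot}$, and that all peaks
$\leftarrow_{1,\alpha} \cdot \to_{2,\beta}$ with
$(\alpha,\beta) \neq (\bot,\bot)$ are decreasing. Then $\cA$ and $\cB$
commute.
\end{thm}

We may assume that $I$ is the set of all ordinals below some $\lambda$, with
$\bot = 0$. Indeed, replace each label by its rank
$\mathrm{rk}(\alpha) = \sup\{\mathrm{rk}(\delta)+1 \mid \delta < \alpha\}$,
uniting the steps of equal rank. Only $\bot$ has rank $0$, and decreasing
peaks stay decreasing because $\mathrm{rk}$ is strictly monotone. (The passage
to a total order is also made in~\cite{EK13}.) Now
$E_{\alpha,\beta} = E_{\max(\alpha,\beta)}$, and the definition of $E_\gamma$
makes sense for all $\gamma \leqslant \lambda$.

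\begin{defi}
Let $\gamma \leqslant \lambda$. A relation $F$ on $A$ is \emph{left
$\gamma$-stable} if $F\,\rt\delta \subseteq F E_\delta$ for all
$\delta < \gamma$. A relation $G$ on $A$ is \emph{right $\gamma$-stable} if
$\lt\delta\,G \subseteq E_\delta G$ for all $\delta < \gamma$.
\end{defi}

\begin{lem}
\label{lem:stable}
Under the hypotheses of Theorem~\ref{thm:main}, if $F$ is left
$\gamma$-stable and $G$ is right $\gamma$-stable, then
$F E_\gamma G \subseteq FG$.
\end{lem}

\begin{proof}
We use induction on $\gamma$, for all $F$ and $G$ simultaneously. A non-empty
conversion in $E_\gamma$ has a largest label $\delta < \gamma$. So it suffices
to fix $\delta < \gamma$ and prove $F(X \cup Y)^*G \subseteq FG$, where
\[
F' = E_\delta\,\lt\delta, \qquad
G' = \rt\delta\,E_\delta, \qquad
X = F'E_\delta, \qquad
Y = E_\delta G'.
\]
For $\eta < \delta$, decreasingness gives
\[
F'\,\rt\eta \subseteq E_\delta D_{\delta,\eta} = F'E_\eta
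\qquad\text{and}\qquad
\lt\eta\,G' \subseteq D_{\eta,\delta}E_\delta = E_\eta G'.
\]
Thus $F'$ is left $\delta$-stable and $G'$ is right $\delta$-stable, as are
$F$ and $G$, respectively. We apply the induction hypothesis once to each of
the four combinations, at the places marked by a star. First,
\begin{alignat}{3}
XY &= F'E_\delta G'
&&\overset{\star}{\subseteq} F'G'
&&\subseteq E_\delta D_{\delta,\delta}E_\delta = YX
\qquad\text{if $\delta \neq 0$,}
\label{eq:xy}\\
FE_\delta Y &= FE_\delta G'
&&\overset{\star}{\subseteq} FG'
&&= F\,\rt\delta\,E_\delta \subseteq FE_\delta,
\label{eq:y}\\
XE_\delta G &= F'E_\delta G
&&\overset{\star}{\subseteq} F'G
&&= E_\delta\,\lt\delta\,G \subseteq E_\delta G.
\label{eq:x}
\end{alignat}
If $\delta = 0$, then $X = \lt0$ and $Y = \rt0$, and
$X^*Y^* \subseteq Y^*X^*$ is the commutation hypothesis. Otherwise we have
\eqref{eq:xy}. In both cases $(X \cup Y)^* = Y^*X^*$ by \eqref{eq:sort}.
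Iterating \eqref{eq:y} and \eqref{eq:x} gives $FY^* \subseteq FE_\delta$ and
$X^*G \subseteq E_\delta G$. Therefore
\[
F(X \cup Y)^*G = FY^*X^*G \subseteq FE_\delta G
\overset{\star}{\subseteq} FG.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $F = {\to_\cB^*}$ and $G = {\leftarrow_\cA^*}$. Since
$F\,\rt\delta \subseteq F$ and $\lt\delta\,G \subseteq G$ for every label
$\delta$, Lemma~\ref{lem:stable} applies with $\gamma = \lambda$. Hence
$GF \subseteq E_\lambda \subseteq FE_\lambda G \subseteq FG$.
\end{proof}

The decreasing diagram theorem of~\cite{vO08} is the special case in which
$\bot$ is a new label without steps. Allowing a commuting subsystem has cost
one sentence in the proof of Lemma~\ref{lem:stable}.

\section{Parallel Peaks}
\label{sec:peaks}

To apply Theorem~\ref{thm:main} to TRSs, we relate arbitrary peaks of parallel
steps to parallel critical peaks.

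\begin{defi}
A peak $t \pfrom_{\cR_1} s \pto_{\cR_2} u$ is a \emph{lifting} of a parallel
critical peak $t_0 \pfrom^P_{\cR_1} s_0 \rto_{\cR_2} u_0$ if
\[
t = t_0\tau, \qquad s = s_0\sigma, \qquad u = u_0\sigma
\]
for some substitutions $\sigma \pto_{\cR_1} \tau$ that agree on
$\Var(s_0,P)$.
\end{defi}

Let $t \pfrom^{Q_1}_{\cR_1} s \pto^{Q_2}_{\cR_2} u$, and let $O$ be the set of
outermost positions of $Q_1 \cup Q_2$. Then $O$ is a set of parallel
positions, $t = s[t|_o]_{o \in O}$, and $u = s[u|_o]_{o \in O}$. We call the
peaks $t|_o \pfrom_{\cR_1} s|_o \pto_{\cR_2} u|_o$ with $o \in O$ the
\emph{components} of the given peak. A compatible relation that relates the
ends of every component also relates $t$ to $u$.

\begin{lem}
\label{lem:peaks}
Let $\cR_1$ and $\cR_2$ be left-linear. Every component
$t \pfrom_{\cR_1} s \pto_{\cR_2} u$ of a peak satisfies one of the following:
\begin{enumerate}
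\item[(a)] $t \pto_{\cR_2} \cdot \pfrom_{\cR_1} u$;
\item[(b)] it is a lifting of a parallel critical peak between $\cR_1$ and
$\cR_2$;
\item[(c)] its mirror image $u \pfrom_{\cR_2} s \pto_{\cR_1} t$ is a lifting
of a parallel critical peak between $\cR_2$ and $\cR_1$.
\end{enumerate}
\end{lem}

\begin{proof}
One step of a component is a root step. By symmetry it suffices to prove (a)
or (b) for $t \pfrom^Q_{\cR_1} s = \ell\sigma \rto_{\cR_2} r\sigma = u$, where
$\ell \to r \in \cR_2$. Put $P = Q \cap \PosF(\ell)$. Choose variants
$\ell_p \to r_p$ of the rules applied at the positions $p \in P$, sharing no
variables with each other or with $\ell$. Define $\sigma$ on their variables
so that $s|_p = \ell_p\sigma$ and $t|_p = r_p\sigma$.

Each position in $Q \setminus P$ is at or below a variable position of $\ell$
that is parallel to all of $P$. For every variable position $q$ of $\ell$ that
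is parallel to all of $P$, let $\tau$ map the variable $\ell|_q$ to $t|_q$. On
all other variables let $\tau$ agree with $\sigma$. Because $\ell$ is linear,
$\tau$ is well defined and agrees with $\sigma$ on the variables of $\ell|_p$
and $\ell_p$ for all $p \in P$. By construction,
\[
\sigma \pto_{\cR_1} \tau
\qquad\text{and}\qquad
t = (\ell[r_p]_{p \in P})\tau.
\]

If $P = \varnothing$, then
$t = \ell\tau \rto_{\cR_2} r\tau \pfrom_{\cR_1} r\sigma = u$. If
$P = \{\epsilon\}$ and $\ell_\epsilon \to r_\epsilon$ is a variant of
$\ell \to r$, then $t = u$. In both cases (a) holds. Otherwise, observe that
$\sigma$ and $\tau$ \emph{both} unify $\{\ell_p \approx \ell|_p\}_{p \in P}$.
An idempotent most general unifier $\theta$ thus satisfies
$\theta\sigma = \sigma$ and $\theta\tau = \tau$. For the parallel critical
peak given by $t_0 = (\ell[r_p]_{p \in P})\theta$, $s_0 = \ell\theta$, and
$u_0 = r\theta$ we obtain $t_0\tau = t$, $s_0\sigma = s$, and $u_0\sigma = u$.
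Moreover, $(s_0|_p)\sigma = (\ell|_p)\sigma = (\ell|_p)\tau = (s_0|_p)\tau$ for
$p \in P$, so $\sigma$ and $\tau$ agree on $\Var(s_0,P)$. This is (b).
\end{proof}

\begin{exa}
The rules $\m{f}(\m{a}(x),y) \to \m{g}(y,y)$ and $\m{a}(z) \to \m{b}(z)$ admit
the peak
\[
\m{f}(\m{b}(\m{c}),\m{b}(\m{c})) \pfrom^{\{1,2\}}
\m{f}(\m{a}(\m{c}),\m{a}(\m{c})) \rto \m{g}(\m{a}(\m{c}),\m{a}(\m{c})).
\]
Here $P = \{1\}$. Both $\sigma$ and $\tau$ send $x$ and $z$ to $\m{c}$, while
$y\sigma = \m{a}(\m{c})$ and $y\tau = \m{b}(\m{c})$. With
$\theta = \{z \mapsto x\}$ the peak is a lifting of
$\m{f}(\m{b}(x),y) \pfrom^{\{1\}} \m{f}(\m{a}(x),y) \rto \m{g}(y,y)$.
\end{exa}

\section{Rule Labeling}
\label{sec:rl}

A \emph{labeling function} for a TRS $\cR$ is a map $\phi\colon \cR \to \NN$.
Let $\cR_{\phi,k}$ consist of the rules whose label is at most $k$. In
subscripts of arrows we shorten $\cR_{\phi,k}$ to $\phi,k$. Two labeling
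functions $\phi$ and $\psi$ determine two ARSs with labels in $\NN$, namely
${\to_{1,k}} = {\pto_{\phi,k}}$ and ${\to_{2,m}} = {\pto_{\psi,m}}$. We use the
notation of Section~\ref{sec:dd} for them. In particular, $E_k$ consists of
the conversions made of steps $\leftarrow_{\phi,j}$ and $\to_{\psi,j}$ with
$j < k$.

\begin{defi}[\cite{ZFM15,SH24}]
A peak $t \pfrom^P_{\phi,k} s \rto_{\psi,m} u$ is
\emph{$(\psi,\phi)$-decreasing} if there are $v$, $w$, and $P'$ with
\begin{equation}
\label{eq:rl}
t \mathrel{(E_k\,\rt{m}\,E_{k,m})} v \pfrom^{P'}_{\phi,k} w \mathrel{E_m} u
\qquad\text{and}\qquad
\Var(v,P') \subseteq \Var(s,P).
\end{equation}
Exchanging $\phi$ and $\psi$ throughout, also in the two ARSs, defines
\emph{$(\phi,\psi)$-decreasing} peaks.
\end{defi}

\begin{thm}[{\cite[Theorem~6.5]{SH24}}]
\label{thm:rl}
Let $\phi$ and $\psi$ be labeling functions for a left-linear TRS $\cR$ such
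that $\cR_{\phi,0}$ commutes with $\cR_{\psi,0}$. Assume that, for all
$(k,m) \neq (0,0)$,
\begin{itemize}
\item the parallel critical peaks
$t \pfrom_{\phi,k} s \rto_{\psi,m} u$ are $(\psi,\phi)$-decreasing, and
\item the parallel critical peaks
$t \pfrom_{\psi,m} s \rto_{\phi,k} u$ are $(\phi,\psi)$-decreasing.
\end{itemize}
Then $\cR$ is confluent.
\end{thm}

\begin{proof}
The rewrite relations of both ARSs lie between $\to_\cR$ and $\to_\cR^*$, and
their steps of label $0$ commute. By Theorem~\ref{thm:main} it remains to show
$\lt{k}\,\rt{m} \subseteq D_{k,m}$ for $(k,m) \neq (0,0)$. Since $D_{k,m}$ is
compatible, we need only consider components, to which we apply
Lemma~\ref{lem:peaks}. Case (a) is immediate. Case (c) is case (b) with
$(\phi,k)$ and $(\psi,m)$ exchanged, which turns $D_{k,m}$ into its inverse.

In case (b), the component lifts a parallel critical peak
$t_0 \pfrom^P_{\phi,k} s_0 \rto_{\psi,m} u_0$ by
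$\sigma \pto_{\phi,k} \tau$. Take $v$, $w$, and $P'$ as in \eqref{eq:rl} for
this critical peak. We have
$w\sigma \pto^{P'}_{\phi,k} v\sigma \pto_{\phi,k} v\tau$, where the second
step acts only at or below occurrences in $v$ of variables $x$ with
$x\sigma \neq x\tau$. Such variables are outside $\Var(s_0,P)$, hence outside
$\Var(v,P')$, so their occurrences are parallel to $P'$. The two steps
therefore merge into one parallel step. Instantiating the left part of
\eqref{eq:rl} by $\tau$ and the right part by $\sigma$ now gives
\[
t_0\tau \mathrel{(E_k\,\rt{m}\,E_{k,m})} v\tau
\pfrom_{\phi,k} w\sigma \mathrel{E_m} u_0\sigma.
\]
So $D_{k,m}$ relates the ends of the component.
\end{proof}

A critical peak has the form required in the theorem for many pairs $(k,m)$,
but only the least one has to be checked, since \eqref{eq:rl} is preserved when
$k$ and $m$ grow. If the least pair is $(0,0)$, nothing has to be checked: the
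peak itself is a conversion in $E_1$.

As observed in~\cite{SH24}, the compositional form of orthogonality is an
instance.

\begin{cor}[{\cite[Theorem~5.4]{SH24}}]
Let $\cC$ be a confluent subsystem of a left-linear TRS $\cR$. If
$t \leftrightarrow_\cC^* u$ for all parallel critical pairs $(t,u)$ of $\cR$,
then $\cR$ is confluent.
\end{cor}

\begin{proof}
Let $\phi = \psi$ be $0$ on $\cC$ and $1$ elsewhere. For $(k,m) \neq (0,0)$ we
have ${\leftrightarrow_\cC^*} \subseteq E_{k,m}$, so \eqref{eq:rl} holds with
$v = w = u$ and $P' = \varnothing$. Theorem~\ref{thm:rl} applies.
\end{proof}

\section{Critical Pair Systems}
\label{sec:cps}

For the last criterion we label steps by their sources, as is done
in~\cite{HM11,SH24}.

\begin{defi}[\cite{SH24}]
The TRS $\PCPS(\cR,\cC)$ consists of the rules $s \to t$ and $s \to u$ for all
parallel critical peaks $t \pfrom_\cR s \rto_\cR u$ such that
$t \leftrightarrow_\cC^* u$ fails.
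\end{defi}

\begin{thm}[{\cite[Theorem~7.6]{SH24}}]
Let $\cC$ be a confluent subsystem of a left-linear TRS $\cR$, and let
$\cP = \PCPS(\cR,\cC)$. If all parallel critical pairs of $\cR$ are joinable
in $\cR$ and $\cP/\cR$ is terminating, then $\cR$ is confluent.
\end{thm}

\begin{proof}
Let the \emph{height} $h(s)$ be the least positive ordinal that exceeds $h(t)$
for all $t$ with $s \to_{\cP/\cR} t$. Then $\cR$-steps do not increase the
height, and $\cP$-steps decrease it. As labels take the ordinals below some
strict upper bound of all heights. Put $\cR_0 = \cC$, and $\cR_\alpha = \cR$
for $\alpha > 0$. Define
\[
s \to_\alpha t
\quad\iff\quad
s \pto_{\cR_\alpha} t, \text{ and $\alpha = 0$ or $h(s) \leqslant \alpha$}.
\]
The union of these relations lies between $\to_\cR$ and $\to_\cR^*$, and
$\to_0$ is confluent. We apply Theorem~\ref{thm:main} to two copies of this
ARS. Consider a peak $t \leftarrow_\alpha s \to_\beta u$ with
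$\gamma = \max(\alpha,\beta) > 0$, so that $h(s) \leqslant \gamma$. Apply
Lemma~\ref{lem:peaks} to $t \pfrom_{\cR_\alpha} s \pto_{\cR_\beta} u$. There
are two cases.
\begin{enumerate}
\item
Some component, at position $o$, or its mirror image lifts a parallel critical
peak $t_0 \pfrom s_0 \rto u_0$ for which $t_0 \leftrightarrow_\cC^* u_0$
fails. By symmetry assume that it is the component itself, lifted by $\sigma$
and $\tau$. Put $t' = s[t_0\sigma]_o$ and $u' = s[u_0\sigma]_o$. Then
$s \to_\cP t'$ and $s \to_\cP u'$. As $t_0\sigma \to_\cR^* t_0\tau$, and as
$t_0$ and $u_0$ are joinable, we have
\[
t \leftarrow_\cR^* t' \to_\cR^* \cdot \leftarrow_\cR^* u' \to_\cR^* u.
\]
Every term in this conversion is a reduct of $t'$ or $u'$, so its height is
below $\gamma$. Labeling each step by the height of its source shows
$t \mathrel{E_\gamma} u$.

\item
Otherwise, the compatible relation
$W = {\pto_{\cR_\beta} \cdot \leftrightarrow_\cC^* \cdot \pfrom_{\cR_\alpha}}$
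relates the ends of every component. This is clear in case (a). In case (b) we
have $t_0\tau \leftrightarrow_\cC^* u_0\tau \pfrom_{\cR_\alpha} u_0\sigma$, and
case (c) is symmetric. Hence $t \mathrel{W} u$. Since $h(t)$ and $h(u)$ are at
most $h(s)$, this reads
$t \to_\beta \cdot \leftrightarrow_0^* \cdot \leftarrow_\alpha u$, and
${\leftrightarrow_0^*} \subseteq E_\gamma$.
\end{enumerate}
In both cases the peak is decreasing.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

We derived the abstract theorem of~\cite{SH24} and its three criteria from
Lemmas~\ref{lem:stable} and~\ref{lem:peaks}, using beyond them only elementary
facts about relations, ordinals, and unification. The other results of that
paper, the comparison of Toyama's parallel closedness theorems and the
reduction method, were not our subject. We close with related work.

\subsection*{Measures on diagrams and conversions}
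Van Oostrom's proofs~\cite{vO94,vO08} measure rewrite sequences by multisets
of labels. Klop, van Oostrom, and de Vrijer~\cite{KOV00} analyze infinite
tilings instead. Jouannaud and van Oostrom~\cite{JO09} and Felgenhauer and van
Oostrom~\cite{FO13} construct well-founded orders on conversions that decrease
when a peak is replaced. Such orders give more than commutation, namely
termination of peak replacement. Lemma~\ref{lem:stable} does not give this,
and in return needs no order other than that on the labels. The special role
of the least label is taken from~\cite{SH24}, where it is credited
to~\cite{JL12,FO13}, among others.

\subsection*{Induction on labels}
De Bruijn~\cite{dB78} proved confluence from his weak diamond property by
nested induction over well-ordered labels. Endrullis and Klop~\cite{EK13}
showed that this property is as strong as decreasing diagrams, and gave a
proof of the latter in the same spirit. Those arguments concern confluence,
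with peaks closed by rewrite sequences. Theorem~\ref{thm:main} needs
commutation, peaks closed by conversions, and an exemption for the least
label. What we add is the induction statement $FE_\gamma G \subseteq FG$ for
arbitrary stable $F$ and $G$, which we have not seen elsewhere. The auxiliary
diagrams \eqref{eq:xy}--\eqref{eq:x} and the final commutation are all
obtained from this one statement.

\subsection*{Parallel critical pairs}
Parallel critical pairs are due to Toyama~\cite{T81} and Gramlich~\cite{G96},
and the variable condition to Toyama. Splitting a parallel peak at its
outermost redexes is a standard device~\cite{H80}. The case of a root step in
Lemma~\ref{lem:peaks} corresponds to \cite[Lemma~55]{ZFM15} and
\cite[Lemma~3.11]{SH24}, and the merging of two steps in the proof of
Theorem~\ref{thm:rl} is \cite[Lemma~51(b)]{ZFM15}. The proof in~\cite{SH24}
first factors the peak through a unifier and then builds the second
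substitution, tracking positions and variables through the unifier. Building
both substitutions first makes this tracking unnecessary. Hirokawa, Kim,
Shintani, and Thiemann~\cite{HKST24} formalized the criteria in Isabelle and
extended them to commutation. They reduce the bookkeeping in a different way,
by defining parallel critical pairs through contexts. We did not have the full
texts of \cite{dB78,EK13,HKST24} at hand, so our comparison with them concerns
their statements and overall methods only.

\end{document}
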